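\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newlist{items}{enumerate}{1}
\setlist[items]{label=\thesubsection.\arabic*,leftmargin=*}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\arabic*$^\circ$,leftmargin=*}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\alph*),leftmargin=*}
\newenvironment{pf}{\par\noindent\textit{Proof.}\begin{steps}}{\qed\end{steps}}
\newcommand{\h}[1]{\textbf{#1.}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Seal}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ult}{\mathbf{M}}
\newcommand{\ns}{\mathrm{NS}_{\omega_1}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\upharpoonright}}

\title{Extending Finite Support Iteration to Semi-proper Forcing}
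\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set is homogeneous for a family $K$ if all its finite subsets belong to $K$.
We prove in $\mathsf{ZFC}$ that semi-proper posets can be iterated along any ordinal so that all tails are semi-proper and no limit stage is the first to give an existing family an uncountable homogeneous set.
In particular, a limit stage never destroys the ccc of a poset.
No auxiliary forcing is inserted between the iterands, and every limit is generated by the earlier stages.
For proper iterands the iteration is proper, and for ccc iterands it is the finite support iteration.

We use side conditions, which were brought into iterations by Asper\'o and Mota \cite{AM} and by Neeman \cite{Ne}.
Semi-proper versions are due to Veli\v ckovi\'c \cite{Ve}, Gitik and Magidor \cite{GM}, and Kasum and Veli\v ckovi\'c \cite{KV}, whose iteration theorem we strengthen.
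Section 1 develops the side conditions.
Section 2 proves the main result, Theorem \ref{main}, and shows that revised countable support can fail to have the preservation property above.
Section 3 saturates $\ns$ from a Woodin cardinal while every ccc poset of the ground model stays ccc.
\end{abstract}

\tableofcontents

\section{Models along an Iteration}

\subsection{Conventions}
\begin{items}
\item\h{Definition} An \emph{iteration} is a sequence $\vec\B=(\B_\xi:\xi<\gamma)$ of complete Boolean algebras, each a complete subalgebra of the later ones, with $\B_0=\{0,1\}$.
The \emph{direct limit} $\B_{<\gamma}$ is the set of nonzero elements of $\bigcup_{\xi<\gamma}\B_\xi$.
We write $\pi_\xi(c)$ for the least element of $\B_\xi$ above $c$.
This projection preserves suprema, and $\pi_\xi(b\wedge c)=b\wedge\pi_\xi(c)$ for $b\in\B_\xi$.

\item\h{Notation} $G_\xi$ always denotes a $V$-generic filter on $\B_\xi$, and $G_\xi=G_\eta\cap\B_\xi$ when both filters are present and $\xi\le\eta$.
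The existence of a generic filter with some property means that some condition forces the property.
In $V[G_\xi]$ we have the \emph{tails}
\[\B_\eta/G_\xi:=\{c\in\B_\eta:\pi_\xi(c)\in G_\xi\}.\]
The $V[G_\xi]$-generic filters on this tail are exactly the filters $G_\eta\supseteq G_\xi$.
Two of its elements are compatible if and only if their meet belongs to it.

\item\h{Notation} A cardinal $\theta$ is \emph{large for $x$} if it is regular and exceeds $\beth_\omega(|\mathrm{trcl}(x)|+\aleph_0)$.
We write $\delta_N:=N\cap\omega_1$.
A poset $\Q$ is \emph{semi-proper} if, for $\theta$ large for $\Q$ and countable $N\prec H_\theta$ containing $\Q$, every $p\in N\cap\Q$ has an extension forcing $\delta_{N[\dot G]}=\delta_N$.
It suffices to check this for one $\theta$ and club many $N$.
Semi-proper posets preserve stationary subsets of $\omega_1$, and both semi-properness and properness are preserved by two-step iterations \cite{Sh}.

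\item\label{facts}\h{Remark} Let $M\prec H_\theta^V$, where $M$ need not be in $V$.
Let $\B\in M$ be a complete algebra for which $\theta$ is large, and let $G$ be $V$-generic for $\B$.
As in \cite{KV}, put $M^G:=M[G]\cap V$.
We use the following standard facts.
\begin{parts}
\item $M[G]\prec H_\theta^{V[G]}$, $M\subseteq M^G\prec H_\theta^V$, and $M^G[G]=M[G]$.
\item $M^G$ consists of the values $f(a)$, where $f\in M$ is a function on a maximal antichain of $\B$ and $a\in\dom(f)\cap G$.
\item If $M=N\cap H_\theta^V$ with $H_\theta^V\in N\prec H_\Theta^V$, then $M^G=N^G\cap H_\theta^V$, and $M^G=M$ implies $N^G=N$.
This follows from (b), since $M$ and $N$ contain the same antichains of $\B$.
\end{parts}
\end{items}

\subsection{Reductions of Conditions}
\begin{items}
\item\h{Summary} All our preservation results come from reductions of conditions.
The notion, and the argument for part (c) of the lemma, belong to Mitchell's theory of strongly generic conditions \cite{Mit}.

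\item\h{Definition} Let $\Q\in N\prec H_\theta$, where $N$ is countable and $\theta$ is large for $\Q$.
A condition $u\in N\cap\Q$ is a \emph{reduction of $d\in\Q$ to $N$} if every $v\le u$ in $N\cap\Q$ is compatible with $d$.

\item\label{red}\h{Lemma} Suppose that $u$ is a reduction of $d$ to $N$.
\begin{parts}
\item If $A\in N$ is a maximal antichain and $d\le a\in A$, then $a\in N$.
\item Let $K,\dot Y\in N$. Suppose that $u\Vdash[\dot Y]^{<\omega}\subseteq K$ and that $d\Vdash\check y\in\dot Y$ for some $y\notin N$.
Then there is an uncountable $Z$ with $[Z]^{<\omega}\subseteq K$.
\item Let $\dot Z\in N$ name a set of ordinals. Suppose that $d\Vdash\dot Z\cap N=\check Z'\cap N$ for some set $Z'$.
Then $u$ decides $\dot Z$.
\end{parts}
\begin{pf}
\item For (a), choose $a'\in A$ and $v\le u,a'$ in $N$.
Since $v$ is compatible with $d$, we have $a'=a$.

\item For (b), let $L$ be the family of finite $F\subseteq\bigcup K$ such that some $v\le u$ forces $F\subseteq\dot Y$.
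Then $\emptyset\in L\subseteq K$ and $L\in N$.
Choose in $N$ a maximal set $Z$ with $[Z]^{<\omega}\subseteq L$.

\item Suppose that $Z$ is countable, so that $Z\subseteq N$.
For each finite $F\subseteq Z$, some witness $v$ to $F\in L$ lies in $N$.
A common extension of $v$ and $d$ witnesses $F\cup\{y\}\in L$.
Thus $Z\cup\{y\}$ contradicts the maximality of $Z$.

\item If (c) fails, then $N$ contains an ordinal $\nu$ and two extensions of $u$ which decide ``$\nu\in\dot Z$'' in opposite ways.
Both are compatible with $d$, although $d$ decides this statement.
\end{pf}
\end{items}

\subsection{Chains of Models}
\begin{items}
\item\h{Declaration} For the rest of this section, $\gamma$ is a limit ordinal, $\vec\B=(\B_\xi:\xi<\gamma)$ is an iteration all of whose tails are forced to be semi-proper, and $\theta$ is large for $\vec\B$.
The letters $\xi,\eta,\zeta$ denote ordinals below $\gamma$.

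\item\h{Definition} Work in $V[G_\xi]$.
A \emph{model at $\xi$} is a countable $M\prec H_\theta^V$ such that $\vec\B,\xi\in M$ and $M^{G_\xi}=M$.
A \emph{chain at $\xi$} is a finite set $\sigma$ of models at $\xi$ such that any distinct $M,N\in\sigma$ satisfy $M\in N[G_\xi]$ or $N\in M[G_\xi]$.

\item\h{Remark} These are Todor\v cevi\'c's $\in$-chains \cite{To}, taken in an intermediate extension.
If $M\in N[G_\xi]$, then $M\subseteq N$, so this relation orders a chain linearly.
If $\eta\ge\xi$ belongs to every member of $\sigma$, then $\sigma^{G_\eta}:=\{M^{G_\eta}:M\in\sigma\}$ is a chain at $\eta$.

\item\h{Definition} Let $M$ be a model at $\xi$ and let $\eta\ge\xi$.
The filter $G_\eta$ is \emph{good for $M$ over $\xi$} if
\begin{parts}
\item $\eta\in M$ and $M^{G_\eta}\cap\omega_1=M\cap\omega_1$,
\item $M^{G_\eta}=M$ in case $\B_\eta/G_\xi$ is proper in $V[G_\xi]$.
\end{parts}
If $\eta\in M$ and $\B_\eta/G_\xi$ is ccc, in particular if $\eta=\xi$, then every $G_\eta\supseteq G_\xi$ is good.

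\item\label{chain}\h{Lemma} Suppose that $\sigma$ is a chain at $\xi$, that $e\in\B_\eta/G_\xi$, and that $\eta,e$ belong to every member of $\sigma$.
Then some $G_\eta\supseteq G_\xi$ contains $e$ and is good over $\xi$ for every member of $\sigma$.
\begin{proof}
List $\sigma$ increasingly as $M_0,M_1,\dots$.
Extend $e$ in the tail to a condition $e_0$ which is semi-generic for $M_0[G_\xi]$, and generic if the tail is proper.
By elementarity, $e_0$ can be chosen in $M_1[G_\xi]\cap V=M_1$.
Repeat with $e_0$ and $M_1$, and so on.
\end{proof}

\item\h{Definition} Let $M$ be a model at $\xi$.
In $V[G_\eta]$, we say that $M$ \emph{runs to $\eta$} if there are $\xi=\xi_0\le\dots\le\xi_n=\eta$ and models $M(i)$ such that $M(0)=M$ and, for $i<n$,
\[G_{\xi_{i+1}}\text{ is good for }M(i)\text{ over }\xi_i,\qquad M(i+1)=M(i)^{G_{\xi_{i+1}}}.\]
We then put $M_\eta:=M(n)$.
This is a model at $\eta$ with the same countable ordinals as $M$.
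Runs are a form of the iterated extensions of models in \cite{Ve,KV}.

\item\label{runs}\h{Lemma} Suppose that $M$ runs to $\eta$.
\begin{parts}
\item $M_\eta$ is the least set $X\supseteq M$ which is closed in the following sense: if $\zeta\in X$, $\zeta\le\eta$, $f\in X$ is a function on a maximal antichain of $\B_\zeta$, and $a\in\dom(f)\cap G_\zeta$, then $f(a)\in X$.
In particular, $M_\eta$ does not depend on the run.
\item If $M$ also runs to $\zeta\le\eta$ and $\B_\eta/G_\zeta$ is ccc, then $\eta\in M_\zeta$.
\end{parts}
\begin{proof}
Every model at $\eta$ is closed, and by induction a closed $X\supseteq M$ includes each $M(i)$.
In (b), the set $M_\zeta$ is closed: for stages up to $\zeta$ because it is a model at $\zeta$, and for stages in $(\zeta,\eta]$ by the ccc.
Hence $\eta\in M_\eta\subseteq M_\zeta$.
\end{proof}
\end{items}

\subsection{Routes}
\begin{items}
\item\h{Summary} A limit stage must accommodate models that are only introduced at later stages.
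In \cite{KV} this is the task of virtual models.
We record only where the runs of such models are allowed to stop.

\item\h{Definition} A \emph{route} is a function $T\in\prod_{\xi<\gamma}\B_\xi$ with the following property.
Whenever $\xi<\eta$, $T(\xi)\in G_\xi$, and the tail $\B_\eta/G_\xi$ is ccc and contains $T(\eta)$, every $G_\eta\supseteq G_\xi$ contains $T(\eta)$.
A \emph{label} is a pair $t=(T,z)\in H_\theta^V$, where $T$ is a route and $z$ is arbitrary.

\item\h{Definition} Fix a label $t=(T,z)$.
\begin{parts}
\item A pair $(\xi,\sigma)$ is a \emph{position} if $T(\xi)\in G_\xi$ and $\sigma$ is a chain at $\xi$ whose members all contain $t$.
\item There is a \emph{move} from a position $(\xi,\sigma)$ to a position $(\eta,\tau)$ if $\xi\le\eta$ and, for every $M\in\sigma$, the filter $G_\eta$ is good for $M$ over $\xi$ and $M^{G_\eta}\in\tau$.
We write $(\xi,\sigma)\Rightarrow(\eta,\tau)$ if finitely many moves lead from the first position to the second.
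\item The poset $\R(t)$ consists of the tuples $p=(t,\xi_p,b_p,\dot\sigma_p)$ such that $\dot\sigma_p\in H_\theta^V$ is a $\B_{\xi_p}$-name, $b_p\in\B_{\xi_p}$ is nonzero, and $b_p$ forces that $(\xi_p,\dot\sigma_p)$ is a position.
\item $q\le p$ if $\xi_q\ge\xi_p$, $b_q\le b_p$, and $b_q\Vdash(\xi_p,\dot\sigma_p)\Rightarrow(\xi_q,\dot\sigma_q)$.
\item For $p\in\R(t)$, put $T_p(\eta):=\bigvee\{b_q:q\le p,\ \xi_q=\eta\}$. Note that $T_p(\eta)\le T(\eta)$.
\end{parts}
We call $\xi_p$ the \emph{stage} of $p$, and write $\sigma_p$ for the interpretation of $\dot\sigma_p$.

\item\label{forget}\h{Remark} If $(\xi,\sigma)\Rightarrow(\eta,\tau)$, then each $M\in\sigma$ runs to $\eta$ and $M_\eta\in\tau$.
Forgetting the models added on the way, we get $(\xi,\sigma)\Rightarrow(\eta,\{M_\eta:M\in\sigma\})$.
Also, if $b_p\in G_\eta$ and $(\xi_p,\sigma_p)\Rightarrow(\eta,\tau)$, then the forcing theorem gives $q\le p$ of stage $\eta$ with $b_q\in G_\eta$ and $\sigma_q=\tau$.

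\item\label{route}\h{Lemma} Let $p\in\R(t)$.
\begin{parts}
\item $T_p$ is a route.
\item Suppose that $q\le p$ has stage $\eta$, that $b_q\in G_\eta$, and that $\zeta\ge\eta$ and $e\in\B_\zeta$ belong to every member of $\sigma_q$.
If $e\wedge T(\zeta)\in\B_\zeta/G_\eta$, then $e\wedge T_p(\zeta)\in\B_\zeta/G_\eta$.
\end{parts}
\begin{pf}
\item Suppose that $T_p(\xi)\in G_\xi$ and that $\B_\eta/G_\xi$ is ccc and contains $T_p(\eta)$.
By \ref{forget}, we have $(\xi_p,\sigma_p)\Rightarrow(\xi,\sigma)$ for $\sigma:=\{M_\xi:M\in\sigma_p\}$.

\item For some $G_\eta\supseteq G_\xi$, all $M\in\sigma_p$ run to $\eta$.
By \ref{runs}(b), $\eta$ belongs to every member of $\sigma$.

\item Now let $G_\eta\supseteq G_\xi$ be arbitrary.
It contains $T(\eta)$ because $T$ is a route, and it is good for every member of $\sigma$ by the ccc.
So there is a move from $(\xi,\sigma)$ to $(\eta,\sigma)$, and $T_p(\eta)\in G_\eta$.
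This proves (a).

\item For (b), the condition $e\wedge T(\zeta)$ belongs to every member of $\sigma_q$.
Lemma \ref{chain} gives $G_\zeta\supseteq G_\eta$ which contains it and allows the move from $(\eta,\sigma_q)$ to $(\zeta,\sigma_q^{G_\zeta})$.
Then $e\wedge T_p(\zeta)\in G_\zeta$.
\end{pf}
\end{items}

\section{Semi-proper Iteration}

\subsection{Statement of the Iteration Theorem}
\begin{items}
\item\h{Definition} A \emph{blueprint of length $\lambda$} is a class function $\mathbf Q$ which assigns to each $\alpha<\lambda$ and each complete Boolean algebra $\B$ a $\B$-name $\mathbf Q(\alpha,\B)$ for a semi-proper poset.

\item\h{Definition} A set $Y$ is \emph{homogeneous} for a family $K$ if $[Y]^{<\omega}\subseteq K$.
Given models $W\subseteq W'$, a set of ordinals $Z\in W'$ is \emph{locally in $W$} if for every countable $x\in W'$ there is $Z'\in W$ with $Z\cap x=Z'\cap x$.

\item\label{main}\h{Iteration Theorem} Let $\lambda$ be any ordinal and let $\mathbf Q$ be a blueprint of length $\lambda$.
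There is an iteration $(\B_\alpha:\alpha\le\lambda)$ with the following properties, where $\dot\Q_\alpha:=\mathbf Q(\alpha,\B_\alpha)$ and $\gamma\le\lambda$ is any limit ordinal.
\begin{parts}
\item $\B_{\alpha+1}$ is the completion of $\B_\alpha*\dot\Q_\alpha$, and $\B_{<\gamma}$ completely generates $\B_\gamma$.
If $\kappa$ is inaccessible, $\beta<\kappa$, and $\dot\Q_\alpha\in V_\kappa$ for $\alpha<\beta$, then $\B_\beta\in V_\kappa$.

\item Every tail $\B_\beta/G_\alpha$ is semi-proper in $V[G_\alpha]$.

\item If $a\in\B_\alpha$ forces that $\dot\Q_\xi$ is proper for all $\xi\in[\alpha,\beta)$, then it forces that $\B_\beta/G_\alpha$ is proper.
If it forces that these iterands are ccc, then it forces that $\B_\beta/G_\alpha$ is equivalent to their finite support iteration.

\item $\B_{<\gamma}$ is dense in $\B_\gamma$ below the Boolean value of ``$\cof(\gamma)>\omega$''.
If $\kappa>\omega$ is regular, $\cof(\gamma)\ge\kappa$, and each $\B_\xi$ with $\xi<\gamma$ is $\kappa$-c.c., then $\B_{<\gamma}$ is dense in $\B_\gamma$ and $\B_\gamma$ is $\kappa$-c.c.

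\item Let $\alpha<\gamma$ and $K\in V[G_\alpha]$.
If $K$ has an uncountable homogeneous set in $V[G_\gamma]$, then it has one in $V[G_\xi]$ for some $\xi<\gamma$.

\item Let $\alpha<\gamma$.
Every set of ordinals in $V[G_\gamma]$ which is locally in $V[G_\alpha]$ belongs to $V[G_\xi]$ for some $\xi<\gamma$.
\end{parts}

\item\h{Remark} The iteration of \cite{KV} has inaccessible length $\kappa$, and a collapsing scaffolding follows each iterand.
It is proved there that the stages are semi-proper over $V$ and that the last one is $\kappa$-c.c.
For our iteration these conclusions are special cases of (a), (b) and (d).
One gets $\kappa=\omega_2$, when it is wanted, by including collapses among the iterands.
Direct limits at inaccessibles and at points of cofinality $\omega_1$ also appear in \cite{Ve}.

Semi-proper tails alone are available from revised countable support \cite{Sh} and from Miyamoto's iterations \cite{Miy}.
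Limits generated by the earlier stages occur in Shelah's free limits \cite[Chapter IX]{Sh}.
The contribution here is to obtain these together with (c), (e) and (f).
Semi-properness cannot be weakened to preservation of stationary sets, whatever limits are taken, by an example of Shelah (see \cite[Section 1.4]{Li}).

\item\label{consequences}\h{Remark} Taking for $K$ the finite antichains of a poset, we see from (e) that no limit stage is the first to destroy its ccc.
By (f), a limit stage adds no new cofinal branch to an earlier tree whose height still has uncountable cofinality.
For proper iterands, being locally in $V[G_\alpha]$ is the same as being countably approximated by $V[G_\alpha]$.
So an iteration of proper posets with the $\omega_1$-approximation property has that property.

Particular preservation results of this kind are known for other iterations.
See \cite{Miy,FS} for Suslin trees and branches of $\omega_1$-trees, and \cite{GT,CZ} for $2$-entangled sets and Y-properness in Neeman's iteration.
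Subsection \ref{cs} shows that (e) can fail for revised countable support.
\end{items}

\subsection{Recursive Step of the Definition}
\begin{items}
\item\h{Declaration} Successor steps are dictated by \ref{main}(a).
Let $\gamma$ be a limit ordinal and suppose that $\vec\B=(\B_\xi:\xi<\gamma)$ has been constructed, with semi-proper tails.
Proposition \ref{semi} will show that this hypothesis persists.
Let $\theta_\gamma$ be the least cardinal which is large for $\vec\B$.
We apply Section 1 with $\theta=\theta_\gamma$.

\item\h{Definition}
\begin{parts}
\item A condition $p\in\R(t)$ is \emph{cofinal} if every $q\le p$ has extensions of arbitrarily high stage below $\gamma$.
These conditions form an open subset of $\R(t)$, which may be empty.
\item A \emph{plain condition} is a pair $p=(\xi_p,b_p)$ with $\xi_p<\gamma$ and $0\ne b_p\in\B_{\xi_p}$, such that no cofinal condition $q$, with any label, has $b_q\le b_p$.
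For plain conditions, $q\le p$ means that $\xi_q\ge\xi_p$ and $b_q\le b_p$.
\item $\PP_\gamma$ is the disjoint sum of the poset of plain conditions and, for each label $t$, the poset of cofinal conditions of $\R(t)$.
Its completion is denoted by $\CC_\gamma$.
\end{parts}

\item\label{embed}\h{Proposition} The algebras $\B_\xi$ embed coherently into $\CC_\gamma$ as complete subalgebras.
With this identification, the following hold for $p\in\PP_\gamma$.
\begin{parts}
\item $p\le b_p$, and $\pi_\xi(p)=\pi_\xi(b_p)$ for $\xi\le\xi_p$.
\item If $p$ is plain, then $p=b_p$ in $\CC_\gamma$, and $\B_{<\gamma}$ is dense below it.
\end{parts}
\begin{pf}
\item Every $p\in\PP_\gamma$ has extensions of arbitrarily high stage.
Replacing $b_p$ by a smaller nonzero element of $\B_{\xi_p}$ also gives an extension.
Hence, for generic $F\subseteq\PP_\gamma$, the filter
\[G_\xi:=\{b\in\B_\xi:(\exists p\in F)\ b_p\le b\}\]
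is generic for $\B_\xi$.

\item By the definition of plain conditions, for each $b\in\B_{<\gamma}$ there is $p\in\PP_\gamma$ with $b_p\le b$.
So $b\mapsto\|b\in\dot G_\xi\|$ is a complete embedding.
An element of $\B_{\xi_p}$ is compatible with $p$ exactly when it is compatible with $b_p$, which gives (a).

\item Let $p$ be plain.
If $q$ has stage at least $\xi_p$ and lies below $b_p$ in $\CC_\gamma$, then $b_q\le b_p$.
Thus $q$ is plain and extends $p$.
This shows that $p=b_p$, and the same applies to all extensions of $p$.
\end{pf}

\item\h{Definition} $\B_\gamma$ is the complete subalgebra of $\CC_\gamma$ generated by $\B_{<\gamma}$.

\item\h{Remark} We take the underlying set of each $\B_\alpha$ to be an ordinal.
Since $|\B_\gamma|\le2^{|H_{\theta_\gamma}|}$, part (a) of Theorem \ref{main} follows.
\end{items}

\subsection{Statement of the Reduction Theorem}
\begin{items}
\item\h{Summary} The next theorem takes the place of the Transfer Theorem of \cite{KV}.
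It says that below a suitable master condition, every condition acquires a reduction at some earlier stage.

\item\label{reduction}\h{Reduction Theorem} Let $\mathcal S$ record the construction up to and including the limit stage $\gamma$.
Suppose that
\begin{parts}
\item $\Theta$ is large for $\mathcal S$,
\item $\alpha<\gamma$, $c\in\B_\gamma$, and $a\in\B_\alpha$ satisfy $0\ne a\le\pi_\alpha(c)$,
\item $a$ forces that $\dot N\prec H_\Theta^V$ is a model at $\alpha$ containing $\mathcal S$ and $c$.
\end{parts}
Then there is a nonzero $c^*\le a\wedge c$ in $\B_\gamma$ with the following property.
For every nonzero $d\le c^*$ in $\B_\gamma$, there are $\eta\in[\alpha,\gamma)$ and $G_\eta$ such that $d\in\B_\gamma/G_\eta$, the model $N$ runs to $\eta$, and $d$ has a reduction to $N_\eta[G_\eta]$ in $\B_\gamma/G_\eta$.

\item\h{Remark} Models and runs in this statement are taken with $\Theta$ in place of $\theta$.
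We call $c^*$ a \emph{master condition} for $\dot N$.
If $u$ is a reduction of $d$, then so is $u\wedge c$.
We may therefore assume that $u\le c$.
\end{items}

\subsection{Proof of the Reduction Theorem}

Take $G_\alpha$ containing $a$.
In $\CC_\gamma$, the element $c$ is the supremum of the conditions $p\le c$ of stage at least $\alpha$.
So one of them has $\pi_\alpha(b_p)\in G_\alpha$, and by elementarity we may take $p\in N$.
Put $\xi:=\xi_p$.
By Lemma \ref{chain} for the chain $\{N\}$, there is a nonzero $b\le a\wedge b_p$ in $\B_\xi$ which forces that $p\in N$ and that $N$ runs to $\xi$.
We fix $p$ and $b$ and return to $V$.

\subsubsection{Cofinal Case}
\begin{steps}
\item Suppose that $p$ is a cofinal condition of $\R(t)$, and put $H:=H^V_{\theta_\gamma}$.
The condition $b$ forces that $M:=N_\xi\cap H$ is a model at $\xi$, with $t\in M$ and $\sigma_p\in M[G_\xi]$.
Let $q\le p$ have stage $\xi$, with $b_q=b$ and with $\dot\sigma_q$ naming $\sigma_p\cup\{M\}$.
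Put $c^*:=\pi_\gamma(q)$.
Then $0\ne c^*\le a\wedge c$.

\item Let $0\ne d\le c^*$ in $\B_\gamma$.
There is $r\le q$ which lies below $d$ in $\CC_\gamma$.
Put $\eta:=\xi_r$ and take $G_\eta$ containing $b_r$.
Then $d\in\B_\gamma/G_\eta$.
The model $M$ runs to $\eta$ and $M_\eta\in\sigma_r$.
By \ref{facts}(c), $N_\xi$ runs to $\eta$ through the same stages, and $N_\eta\cap H=M_\eta$.

\item Let $\rho:=\sigma_r\cap M_\eta[G_\eta]$ be the part of the chain below $M_\eta$.
There is a cofinal $w\in\R(t)$ of stage $\eta$ such that $b_w\in G_\eta$ and $\rho\subseteq\sigma_w$, namely $r$.
Since $\rho\in N_\eta[G_\eta]$, there is such a $w$ in $N_\eta$.
Put $u:=\pi_\gamma(w)$.
Then $u\in N_\eta\cap\B_\gamma/G_\eta$, and we claim that $u$ is a reduction of $d$.

\item Let $v\le u$ belong to $N_\eta\cap\B_\gamma/G_\eta$.
Since $\pi_\gamma(v\wedge w)=v$, we have $\pi_\eta(v\wedge w)\in G_\eta$.
So there is $s\le w$ which lies below $v$ in $\CC_\gamma$ and has $\pi_\eta(b_s)\in G_\eta$.

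\item There are then a condition $e\le b_s$ in $\B_{\xi_s}/G_\eta$, stages $\eta=\eta_0\le\dots\le\eta_n=\xi_s$, and $\B_{\eta_i}$-names $\dot\tau_i\in H$ such that $e$ forces
\[(\eta_0,\tau_0),\dots,(\eta_n,\tau_n)\]
to be a sequence of moves from $(\eta,\sigma_w)$ to $(\xi_s,\sigma_s)$.
By elementarity, choose $s$ and all these objects in $N_\eta$.
Then $e$, the $\eta_i$, and the $\dot\tau_i$ belong to $M_\eta$.

\item Put $\upsilon_0:=\sigma_r-\rho$.
All members of $\upsilon_0$ include $M_\eta$.
We extend $G_\eta$ successively to filters $G_{\eta_i}$ containing $\pi_{\eta_i}(e)$, and define chains $\upsilon_i$ at $\eta_i$.
Given $G_{\eta_i}$ and $\upsilon_i$, the stage $\eta_{i+1}$ and the condition $\pi_{\eta_{i+1}}(e)$ belong to all members of $\upsilon_i$.
By Lemma \ref{chain}, we can choose $G_{\eta_{i+1}}$ which contains this condition and is good for these models over $\eta_i$.
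Put $\upsilon_{i+1}:=\upsilon_i^{G_{\eta_{i+1}}}$.

\item At the end, $e\in G_{\eta_n}$.
We have $\tau_i\in M_\eta[G_{\eta_i}]\subseteq L[G_{\eta_i}]$ for every $L\in\upsilon_i$, so $\tau_i\cup\upsilon_i$ is a chain at $\eta_i$.
Since $\rho\subseteq\tau_0$, the positions
\[(\eta,\sigma_r),\ (\eta_0,\tau_0\cup\upsilon_0),\ \dots,\ (\eta_n,\tau_n\cup\upsilon_n)\]
form a sequence of moves.
The last of them is also reached from $(\xi_s,\sigma_s)$ in one move.

\item By the forcing theorem, $r$ and $s$ have a common extension $r'$ of stage $\eta_n$ with $b_{r'}\in G_{\eta_n}$.
As $r'\le d\wedge v$, we get $\pi_\eta(d\wedge v)\in G_\eta$.
Thus $v$ is compatible with $d$ in the tail.\qed
\end{steps}

\subsubsection{Plain Case}
\begin{steps}
\item Suppose that $p$ is plain.
We shall find the master condition at an earlier limit stage.
Say that a route $T$ \emph{follows $N$} if
\begin{parts}
\item $T$ is not identically $0$, it vanishes below $\alpha$, and all its values are at most $a\wedge b_p$;
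\item whenever $T(\eta)\in G_\eta$, the model $N$ runs to $\eta$;
\item whenever $T(\eta)\in G_\eta$, $\zeta\in N_\eta\cap[\eta,\gamma)$, and $e\in N_\eta\cap\B_\zeta/G_\eta$, we have $e\wedge T(\zeta)\in\B_\zeta/G_\eta$.
\end{parts}

\item Such a route exists.
Form $\R(t_0)$ with $\Theta$ in place of $\theta$, where $t_0$ consists of the constant route $1$ and the empty set.
Let $r_0$ be the condition of stage $\xi$ with $b_{r_0}=b$ and with chain $\{N_\xi\}$.
If $T_{r_0}(\eta)\in G_\eta$, then by \ref{forget} some $q\le r_0$ of stage $\eta$ has $b_q\in G_\eta$ and $\sigma_q=\{N_\eta\}$.
By Lemma \ref{route}, $T_{r_0}$ is a route which follows $N$.

\item Among the routes which follow $N$, choose $T$ with
\[\gamma^*:=\sup\{\eta+1:T(\eta)\ne0\}\]
as small as possible.
By (c) with $e=1$, if $T(\eta)\in G_\eta$ then $N_\eta\cap\gamma\subseteq\gamma^*$.
As $\eta+1\in N_\eta$, the ordinal $\gamma^*$ is a limit.

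\item For $\eta<\gamma^*$, choose a $\B_\eta$-name $\dot X_\eta\in H_{\theta_{\gamma^*}}$ which $T(\eta)$ forces to be the countable set
\[\{(\zeta,e)\in N_\eta:\zeta<\gamma^*,\ e\in\B_\zeta\}.\]
Then $t:=(T\rest\gamma^*,(\dot X_\eta:\eta<\gamma^*))$ is a label at stage $\gamma^*$.
From now on, $\R(t)$ is the poset formed at that stage.
If $T(\eta)\in G_\eta$, then every model $L$ at $\eta$ which contains $t$ has $X_\eta\in L[G_\eta]$, and hence $X_\eta\subseteq L$.

\item\label{follow}\h{Claim} For every $r\in\R(t)$, the function $T_r$, extended by $0$ on $[\gamma^*,\gamma)$, is a route which follows $N$.

Indeed, it is a route by \ref{route}(a).
It is nonzero at $\xi_r$ and lies below $T$, so it satisfies (a) and (b).
For (c), let $T_r(\eta)\in G_\eta$ and choose $q\le r$ of stage $\eta$ with $b_q\in G_\eta$.
Any pair $(\zeta,e)$ as in (c) lies in $X_\eta$, and so in every member of $\sigma_q$.
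Since $T$ satisfies (c), Lemma \ref{route}(b) gives $e\wedge T_r(\zeta)\in\B_\zeta/G_\eta$.

\item By the claim and the minimality of $\gamma^*$, every $r\in\R(t)$ has extensions of arbitrarily high stage below $\gamma^*$.
Thus all conditions of $\R(t)$ are cofinal.
Fix $q\in\R(t)$, for instance $(t,\eta,T(\eta),\emptyset)$ with $T(\eta)\ne0$.
Since $b_q\le b_p$ and $p$ is plain at stage $\gamma$, we must have $\gamma^*<\gamma$.

\item Let $c^*\in\B_{\gamma^*}$ be the projection of $q\in\CC_{\gamma^*}$.
Then $0\ne c^*\le a\wedge b_p\le a\wedge c$.
Let $0\ne d\le c^*$ in $\B_\gamma$.
Since $\pi_{\gamma^*}(d)\le c^*$, there is $r\le q$ which lies below $\pi_{\gamma^*}(d)$ in $\CC_{\gamma^*}$.
Put $\eta:=\xi_r$ and take $G_\eta$ containing $b_r$.
Then $N$ runs to $\eta$, and $d$ and $b_p$ belong to $\B_\gamma/G_\eta$.
We claim that $b_p$ is a reduction of $d$.

\item Let $v\le b_p$ belong to $N_\eta\cap\B_\gamma/G_\eta$.
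By \ref{embed}(b) and elementarity, there are $\zeta\in N_\eta\cap[\eta,\gamma)$ and $e\le v$ in $N_\eta\cap\B_\zeta/G_\eta$.
We have $\zeta<\gamma^*$, and $e\wedge T_r(\zeta)\in\B_\zeta/G_\eta$ by \ref{follow}.
So some $r'\le r$ of stage $\zeta$ has $b_{r'}\le e$ and $\pi_\eta(b_{r'})\in G_\eta$.

\item In $\CC_{\gamma^*}$ we have $r'\le e\wedge\pi_{\gamma^*}(d)=\pi_{\gamma^*}(e\wedge d)$.
Hence $\pi_\eta(e\wedge d)\in G_\eta$, and $v$ is compatible with $d$ in the tail.\qed
\end{steps}

\subsection{Semi-properness, Direct Limits, and Chain Condition}
\begin{items}
\item\label{semi}\h{Proposition} Part (b) and the first assertion of part (c) of Theorem \ref{main} hold.
\begin{pf}
\item We use induction on the upper end of the tail.
Successor steps are two-step iterations, so consider a limit $\gamma$ and $\alpha<\gamma$.

\item A master condition $c^*$ for $\dot N$ forces that
\[N^{G_\gamma}=\bigcup\{N_\eta:\eta<\gamma,\ N\text{ runs to }\eta\}.\tag{$*$}\]
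The inclusion $\supseteq$ follows from \ref{runs}(a).
For the other one, let $f$ be a function on a maximal antichain of $\B_\gamma$, and let $0\ne d\le c^*$ force $f\in\dot N$ and lie below some $e\in\dom(f)$.
Take $\eta$ and $G_\eta$ from Theorem \ref{reduction}.
By \ref{red}(a), we have $e\in N_\eta$, so $f(e)\in N_\eta$.
As $d\in\B_\gamma/G_\eta$, an extension of $d$ forces this.

\item In $V[G_\alpha]$, club many countable elementary submodels of $H_\Theta^{V[G_\alpha]}$ have the form $N[G_\alpha]$, where $N$ is a model at $\alpha$ containing $\mathcal S$.
Fix such an $N$ and $c\in N\cap\B_\gamma/G_\alpha$.
Some $a\in G_\alpha$ satisfies the hypotheses of \ref{reduction}, and so do all its nonzero extensions.
By density, there is a master condition $c^*\le c$ in $\B_\gamma/G_\alpha$.

\item By $(*)$, $c^*$ is semi-generic for $N[G_\alpha]$.
If the iterands in $[\alpha,\gamma)$ are forced to be proper, then inductively so are the tails within this interval.
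In that case $N_\eta=N$ for every run, and $c^*$ is generic for $N[G_\alpha]$.
\end{pf}

\item\label{ccc}\h{Proposition} The second assertion of part (c) of Theorem \ref{main} holds.
\begin{pf}
\item We show by induction on limit $\gamma\in(\alpha,\beta]$ that $\B_{<\gamma}$ is dense in $\B_\gamma$ below $a$.
Finite support iterations of ccc posets are ccc \cite{ST}.
So the induction hypothesis implies that $a$ forces $\B_\eta/G_\xi$ to be ccc whenever $\alpha\le\xi\le\eta<\gamma$.

\item Let $E\subseteq\B_{<\gamma}$ be dense, and let $p\in\PP_\gamma$ have stage $\xi\ge\alpha$ and $b_p\le a$.
Choose $e\le b_p$ in $E$.
We claim that $p$ is compatible with $e$.
This is clear if $p$ is plain, so assume that $p$ is cofinal.

\item We may strengthen $p$ so that $b_p=\pi_\xi(e)$.
Choose $q\le p$ of a stage $\eta>\xi$ with $e\in\B_\eta$, and take $G_\xi$ containing $\pi_\xi(b_q)$.
Then $T_p(\xi)\in G_\xi$, and the ccc tail $\B_\eta/G_\xi$ contains both $T_p(\eta)$ and $e$.
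Since $T_p$ is a route, $e\wedge T_p(\eta)\ne0$.
The claim follows.

\item Thus, below $a$, every dense subset of $\B_{<\gamma}$ is predense in $\CC_\gamma$.
The suprema of subsets of $\B_{<\gamma}$ below $a$ are therefore closed under complements relative to $a$.
They form a complete algebra, which must be the part of $\B_\gamma$ below $a$.
\end{pf}

\item\h{Proposition} Part (d) of Theorem \ref{main} holds.
\begin{pf}
\item Every cofinal condition has an extension $p$ whose chain is forced to contain some model $M$.
Any $q\le p$ forces that $M$ runs to $\xi_q$.

\item In $V[G_\gamma]$, close $M$ under the operations in \ref{runs}(a), allowing all $\zeta<\gamma$.
The result is countable, and it contains every stage to which $M$ runs.
So $p$ forces that $\gamma$ has countable cofinality in $V[G_\gamma]$.
Hence only plain conditions lie below the Boolean value of ``$\cof(\gamma)>\omega$'', and the first assertion follows from \ref{embed}(b).
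Since $\omega_1$ is preserved, all limits of cofinality $\omega_1$ are direct.

\item Now assume the hypotheses on $\kappa$, and let $p$ and $M$ be as above.
The cofinality of $\gamma$ is preserved by $\B_{\xi_p}$, so we may assume that $b_p$ decides a bound $\nu<\gamma$ for $M\cap\gamma$.
A function on an antichain of $\B_\eta$, where $\eta<\gamma$, has fewer than $\kappa$ values.
By \ref{facts}(b) and elementarity, the supremum of $M\cap\gamma$ does not change along a run.
So all extensions of $p$ have stage at most $\nu$, a contradiction.
Thus every condition is plain, and $\B_{<\gamma}$ is dense.

\item The $\kappa$-c.c.\ is immediate if $\cof(\gamma)>\kappa$.
If $\kappa=\omega_1$, it follows from \ref{ccc}.
Otherwise, let $(\gamma_i:i<\kappa)$ be increasing, continuous, and cofinal in $\gamma$, and let $c_i\in\B_{<\gamma}$ for $i<\kappa$.
For $i$ of cofinality $\omega_1$, choose $a_i\le\pi_{\gamma_i}(c_i)$ in $\B_{<\gamma_i}$.

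\item By pressing down, there are $\xi<\gamma$ and a stationary set $I$ of such indices such that $a_i\in\B_\xi$ and $\xi<\gamma_i$ for $i\in I$, and $c_i\in\B_{\gamma_k}$ for $i<k$ in $I$.
Choose $i<k$ in $I$ with $a_i\wedge a_k\ne0$.
Then $a_i\wedge a_k\wedge c_i$ is a nonzero element of $\B_{\gamma_k}$ below $\pi_{\gamma_k}(c_k)$.
So $c_i$ and $c_k$ are compatible.
\end{pf}
\end{items}

\subsection{Preservation at Limit Stages}
\begin{items}
\item\h{Proposition} Parts (e) and (f) of Theorem \ref{main} hold.
\begin{pf}
\item In (e), a bijection in $V[G_\alpha]$ lets us assume that $K$ consists of sets of ordinals.
Suppose that $c\ne0$ forces that $\dot Y$ is uncountable and homogeneous for $\dot K$, and that no earlier stage has such a set.
Take a master condition $c^*\le c$ for some $\dot N$ which is forced to contain $\dot K$ and $\dot Y$.

\item Since $N^{G_\gamma}$ is countable, some nonzero $d\le c^*$ forces $y\in\dot Y-N^{G_\gamma}$ for a fixed ordinal $y$.
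Take $\eta$, $G_\eta$, and a reduction $u\le c$ from Theorem \ref{reduction}.
By $(*)$, we have $y\notin N_\eta[G_\eta]$.
Lemma \ref{red}(b), applied to $\B_\gamma/G_\eta$, gives an uncountable homogeneous set in $V[G_\eta]$.
This contradicts $c\in\B_\gamma/G_\eta$.

\item For (f), suppose that $c\ne0$ forces $\dot Z$ to be a counterexample.
Take a master condition $c^*\le c$ for some $\dot N$ which is forced to contain $\dot Z$.
There are a nonzero $d\le c^*$ and a $\B_\alpha$-name $\dot Z'$ such that $d$ forces $\dot Z\cap N^{G_\gamma}=\dot Z'\cap N^{G_\gamma}$.

\item Take $\eta$, $G_\eta$, and a reduction $u\le c$ as before.
By $(*)$ and Lemma \ref{red}(c), $u$ forces over $V[G_\eta]$ that $\dot Z\in V[G_\eta]$.
This contradiction completes the proof of Theorem \ref{main}.
\end{pf}

\item\h{Definition} An $\omega_1$-preserving extension $W\subseteq W'$ is \emph{conservative} if
\begin{parts}
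\item every $K\in W$ with an uncountable homogeneous set in $W'$ has one in $W$,
\item every set of ordinals in $W'$ which is locally in $W$ belongs to $W$.
\end{parts}
A poset is conservative if all its generic extensions are.

\item\label{cons}\h{Corollary} If all iterands in Theorem \ref{main} are forced to be conservative, then so are all tails.
\begin{proof}
The composition of two conservative extensions is conservative.
Use induction, with (e) and (f) at limits.
\end{proof}
\end{items}

\subsection{Comparison with Countable Support}\label{cs}
\begin{items}
\item\h{Remark} Let $\PP$ be the countable support iteration of random forcing of length $\omega$.
At this length, revised countable support gives the same poset.
We use the following standard facts \cite[Chapter 6]{BJ}.
The poset $\PP$ is proper and $\omega^\omega$-bounding, and it forces that the ground model reals have outer measure one.
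Under $\mathsf{CH}$ it has a dense subset of size $\omega_1$.
Its first $n$ steps are equivalent to the measure algebra of $(2^\omega)^n$.

\item\h{Proposition} Assume $\mathsf{CH}$.
There is a graph on $\omega_1$ which has an uncountable clique in $V^\PP$, but at no finite stage of $\PP$.
\begin{pf}
\item Let $\dot r$ name the generic sequence in the compact space $X:=(2^\omega)^\omega$.
By a measure we mean a Borel probability measure on $X$.

\item\label{null} For each measure $\mu$, $\dot r$ is forced into a $\mu$-null Borel set coded in $V$.
Indeed, given $p$, split each coordinate $p(n)$ into names $p_0(n),p_1(n)$ for disjoint positive sets.
For $x\in2^\omega$, put $p_x:=(p_{x(n)}(n):n<\omega)$.
Whether $r(n)\in p_1(n)$ is computed by a Borel function of $r\rest(n+1)$.
So there is a Borel $\varphi:X\to2^\omega$ such that $p_x\Vdash\varphi(\dot r)=x$ for all $x$.
Some fibre of $\varphi$ is $\mu$-null.

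\item\label{thin} Call a family of compact subsets of $X$ \emph{thin} if, for every $\varepsilon>0$, some finite convex combination of the indicator functions of its members is everywhere below $\varepsilon$.
A thin family has a countable thin subfamily.

If every measure vanishes on some member of a family, then the family is thin.
Otherwise, for some $\varepsilon$, the continuous functions majorizing such a combination form a convex set disjoint from the open convex set $\{f:\max f<\varepsilon\}$.
The Hahn--Banach theorem then gives a measure which is at least $\varepsilon$ on every member.

\item\label{step} Let $p\in\PP$, and let countably many measures $\mu_k$ and thin families $\mathcal A_k$ be given.
We claim that some $q\le p$ forces $\dot r$ into a compact set $F$ of $V$ which is null for each $\mu_k$ and disjoint from a member of each $\mathcal A_k$.

Choose finitely supported probabilities $\nu_k$ on $\mathcal A_k$ such that $\nu_k\{A:x\in A\}<2^{-k-2}$ for all $x\in X$.
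By compactness, this remains true in a generic extension below $p$.
There, the sequences $(A_k)$ with $r\notin\bigcup_kA_k$ form a closed set of product measure at least $1/2$.
Since the ground model reals have outer measure one, one such sequence is in $V$.

By \ref{null}, applied to a weighted sum of the $\mu_k$, the point $r$ lies in a $G_\delta$ set $Z$ coded in $V$ which is null for all of them.
As $\PP$ is $\omega^\omega$-bounding, $r$ lies in a compact subset of the $G_\delta$ set $Z-\bigcup_kA_k$ which is coded in $V$.
This proves the claim.

\item Let $(p_\xi:\xi<\omega_1)$ list a dense subset of $\PP$, with each element repeated uncountably often.
List all measures as $\mu_\xi$ and all countable subsets of $\omega_1$ as $a_\xi$, for $\xi<\omega_1$.
Choose $q_\xi\le p_\xi$ and $F_\xi$ recursively by \ref{step}.
Use the measures $\mu_\zeta$ with $\zeta<\xi$, and those families $\{F_\eta:\eta\in a_\zeta\}$ with $\zeta<\xi$ and $a_\zeta\subseteq\xi$ which are thin.
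Join distinct $\xi$ and $\eta$ if $F_\xi\cap F_\eta\ne\emptyset$.

\item For generic $G$, the set $\{\xi:q_\xi\in G\}$ is an uncountable clique.
On the other hand, let $I\in V$ be an uncountable subset of $\omega_1$.
By \ref{thin}, the family $\{F_\eta:\eta\in a_\zeta\}$ is thin for some $a_\zeta\subseteq I$.
Each large enough $\xi\in I$ fails to be joined to some member of $a_\zeta$.
So $V$ has no uncountable clique.
Measure algebras have the Knaster property, so no finite stage has one either.
\end{pf}
\end{items}

\section{Saturating $\ns$}

\subsection{A Conservative Sealing Poset}
\begin{items}
\item\h{Summary} We use Neeman's decorated chains \cite{Ne}, as does the collapse of \cite[Section 3.1]{KV}.
Our poset treats all suitable families at once, so that no diamond sequence is needed.

\item\h{Definition} Put $\chi:=(2^{\omega_1})^+$.
Let $M,M'$ range over countable elementary submodels of $H_\chi$, and let $A\subseteq\mathcal P(\omega_1)$.
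\begin{parts}
\item $M$ \emph{captures} $A$ if $\delta_M\in S$ for some $S\in A\cap M$.
\item $W_A$ is the set of $M$ such that no $M'\supseteq M$ with $\delta_{M'}=\delta_M$ captures $A$.
The family $A$ is \emph{catchable} if $W_A$ is nonstationary.
\item $U$ is the set of $M$ which capture every catchable $A\in M$.
\item $\Seal$ consists of the pairs $p=(\M_p,d_p)$ such that $\M_p\subseteq U$ is a finite $\in$-chain, $d_p:\M_p\to[H_\chi]^{<\omega}$, and $d_p(M)\subseteq M'$ whenever $M\in M'$ are in $\M_p$.
A condition is extended by enlarging $\M_p$ and the sets $d_p(M)$.
\end{parts}

\item\label{span}\h{Lemma} Let $\Theta$ be large for $H_\chi$.
Every countable $N\prec H_\Theta$ is included in a countable $N'\prec H_\Theta$ with $\delta_{N'}=\delta_N$ and $N'\cap H_\chi\in U$.
\begin{proof}
If $A\in N$ is catchable, then $N\cap H_\chi\notin W_A$.
Let $M'$ and $S\in A\cap M'$ witness this.
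The model $\{f(S):f\in N,\ \dom(f)=A\}\prec H_\Theta$ includes $N\cup\{S\}$.
It has no new countable ordinals, since every function from $A$ to $\omega_1$ in $N$ belongs to $M'$.
Repeat $\omega$ times, attending to all catchable families which appear, and take the union.
\end{proof}

\item\label{seal}\h{Proposition} $\Seal$ is semi-proper and conservative.
It adds a continuous $\in$-chain $(M_\nu:\nu<\omega_1)$ of members of $U$ with union $H_\chi^V$.
In the extension, every catchable family of $V$ has an enumeration of length $\omega_1$ whose diagonal union contains a club.
\begin{pf}
\item Suppose that $N\prec H_\Theta$ is countable, $M:=N\cap H_\chi\in U$, and $p\in N\cap\Seal$.
Form $q\le p$ by adding $M$, with $d_q(M)=\emptyset$.
For $r\le q$, put $u:=(\M_r\cap M,d_r\rest M)$.
Then $u\in N$ and $u\le p$.
Any $v\le u$ in $N$ has the common extension
\[(\M_v\cup\M_r,\ d_v\cup d_r\rest(\M_r-M))\]
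with $r$.
So $u$ is a reduction of $r$ to $N$.

\item By \ref{red}(a), $q$ is generic for $N$.
With Lemma \ref{span}, this gives semi-properness.

\item Suppose that $p$ forces $\dot Y$ to be uncountable and homogeneous for $K$, or forces $\dot Z$ to be locally in $V$.
Choose $N$ as above containing these objects.
Extend $q$ so as to put a fixed $y\notin N$ into $\dot Y$, or to decide $\dot Z\cap N$.
Parts (b) and (c) of Lemma \ref{red} show that $\Seal$ is conservative.

\item The generic chain covers $H_\chi^V$, and $\delta_M$ increases along it.
So it has order type $\omega_1$.
Let $\nu$ be a limit ordinal and $x\in M_\nu$.
Any condition containing $M_\nu$ and a lower model can be extended by adding $x$ to the decoration of the model just below $M_\nu$.
By density, $x$ decorates some $M_\mu$ with $\mu<\nu$, and then $x\in M_{\mu+1}$.
Thus the chain is continuous.

\item Let $A=\{S_i:i<\omega_1\}$ be catchable in $V$.
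For club many $\nu$, we have $A\in M_\nu$, $\delta_{M_\nu}=\nu$, and $A\cap M_\nu=\{S_i:i<\nu\}$.
Since $M_\nu\in U$, each such $\nu$ lies in the diagonal union.
\end{pf}
\end{items}

\subsection{Sealing Iteration}
\begin{items}
\item\h{Theorem} Suppose that $\delta$ is a Woodin cardinal.
Then there is a semi-proper, $\delta$-c.c., conservative poset which forces that $\delta=\omega_2$ and that $\ns$ is saturated.
In particular, every ccc poset of $V$ remains ccc, and no tree of $V$ of height $\omega_1$ gets a new cofinal branch.

Without conservativity this is Shelah's theorem (see \cite{Sch} and \cite[Section 3]{KV}).
The reflection argument below is adapted from his.
\begin{pf}
\item Apply Theorem \ref{main} with $\lambda=\delta$, using at each stage the poset $\Seal$ of the current extension.
Then $\B_\alpha\in V_\delta$ for $\alpha<\delta$, and $\B_\delta$ is a semi-proper, $\delta$-c.c.\ direct limit.
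It is conservative by \ref{cons}.
Each iterand collapses the current $\omega_2$, so $\omega_2=2^{\omega_1}=\delta$ in the extension.

\item Suppose that $(S_i:i<\delta)$ enumerates without repetition a maximal antichain of stationary sets in $V[G_\delta]$.
Fix in $V$ a sequence of names $\dot S_i\in V_\delta$ for these sets, each a $\B_\alpha$-name for some $\alpha<\delta$.
Let $C\subseteq V_\delta$ code this sequence and $(\B_\alpha:\alpha<\delta)$.

\item Since $\delta$ is Woodin, stationarily many $\kappa<\delta$ have the following property \cite[Theorem 26.14]{Ka}.
For every $\lambda<\delta$ there is an elementary $j:V\to\Ult$ with critical point $\kappa$ such that
\[j(\kappa)>\lambda,\qquad V_\lambda\subseteq\Ult,\qquad j(C)\cap V_\lambda=C\cap V_\lambda.\]
Fix such a $\kappa$ with $\B_\alpha\in V_\kappa$ for $\alpha<\kappa$, and with $\dot S_i$ a $\B_\kappa$-name for $i<\kappa$.
Then $\B_\kappa$ is a $\kappa$-c.c.\ direct limit.

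\item It suffices to show that $A:=\{S_i:i<\kappa\}$ is catchable in $V[G_\kappa]$.
For then, by \ref{seal}, $S_\kappa$ meets a member of $A$ in a stationary set, which is absurd.
So suppose that $W:=W_A$ is stationary in $V[G_\kappa]$.
Let $H$ be the $H_\chi$ of that model, and let $(M_\nu:\nu<\omega_1)$ be the chain added by the next iterand.

\item The set
\[E:=\{\nu<\omega_1:(\exists M\in W)(\delta_M=\nu\wedge M\subseteq M_\nu)\}\]
is stationary in $V[G_{\kappa+1}]$.
To see this, work in $V[G_\kappa]$.
Put a given condition and a name for a club into a countable $N\prec H_\Theta$ with $N\cap H\in W$.
A semi-generic extension of the condition forces that $\delta_N$ is in the club and that $N\cap H\subseteq M_{\delta_N}$.

\item By \ref{main}(b), $E$ is stationary in $V[G_\delta]$.
Fix $i<\delta$ such that $E\cap S_i$ is stationary, and $\beta\in(\kappa,\delta)$ such that $\dot S_i$ is a $\B_\beta$-name.
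Take $j:V\to\Ult$ as above for a sufficiently large $\lambda$.
Then $j(\vec\B)$ agrees with $\vec\B$ through stage $\beta$, and the $i$th term of $j((\dot S_k:k<\kappa))$ is $\dot S_i$.
By \ref{main}(b) in $\Ult$, the tail $\Q:=j(\B_\kappa)/G_\beta$ is semi-proper in $\Ult[G_\beta]$.

\item Fix in $V$ a well-ordered set $\Sigma$ of $\B_\kappa$-names which names every element of $H$.
In $\Ult[G_\beta]$, let $\mathfrak A=(H_\Theta,\in,<)$, where $\Theta$ is sufficiently large and $<$ is a well-order.
In $V[G_\beta]$, choose a countable $X\prec H_\Omega$, with $\Omega$ sufficiently large, such that $\nu:=\delta_X\in E\cap S_i$ and $X$ contains
\[\mathfrak A,\quad\Q,\quad S_i,\quad G_\kappa,\quad j\rest\Sigma,\quad(M_\mu:\mu<\omega_1),\]
and the well-order of $\Sigma$.
There is $M\in W$ with $\delta_M=\nu$ and $M\subseteq M_\nu\subseteq X$.
Let $\Sigma_M\subseteq X$ consist of the least names of the elements of $M$.

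\item By the $\kappa$-c.c., $\Sigma_M=g[x]$ for some function $g\in V$ on an ordinal $\mu<\kappa$ and some countable $x\subseteq\mu$ in $V[G_\kappa]$.
An enumeration of $x$ has a name in $V_\lambda$.
Hence $j[\Sigma_M]=j(g)[x]$ belongs to $\Ult[G_\beta]$ and is countable there.
Let $Y\in\Ult[G_\beta]$ be the Skolem hull in $\mathfrak A$ of $j[\Sigma_M]\cup\nu\cup\{\Q,S_i\}$.
Then $Y\subseteq X$, so $\delta_Y=\nu$.

\item Take a generic $G^*\supseteq G_\beta$ for $j(\B_\kappa)$ with $\delta_{Y[G^*]}=\nu$.
Since $j$ fixes $\B_{<\kappa}$ pointwise, it lifts to $j:V[G_\kappa]\to\Ult[G^*]$.
We have $j(M)=j[M]\subseteq Y[G^*]$.

\item The model $Y[G^*]\cap j(H)\prec j(H)$ includes $j(M)$ and has the same countable ordinals.
It captures $j(A)$, as witnessed by $S_i$.
So $j(M)\notin j(W)$, which contradicts $M\in W$.
\end{pf}
\end{items}

\subsection{Martin's Maximum Relative to a Family}
\begin{items}
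\item\h{Definition} Let $K$ have no uncountable homogeneous set.
A poset is \emph{$K$-safe} if it forces that $K$ still has none.
The axiom $\mathsf{MM}^{++}(K)$ asserts the following for every $K$-safe poset which preserves stationary subsets of $\omega_1$.
Given $\omega_1$ dense sets and $\omega_1$ names for stationary subsets of $\omega_1$, some filter meets the dense sets and interprets the names as stationary sets.

\item\h{Theorem} Suppose that $\kappa$ is supercompact and that $K\in V_\kappa$ has no uncountable homogeneous set.
Then some $K$-safe, semi-proper, $\kappa$-c.c.\ poset forces $\mathsf{MM}^{++}(K)$.
\begin{pf}
\item We run the argument of \cite{FMS} with our iteration.
Let $\ell$ be a Laver function.
Use $\ell(\alpha)$ at stage $\alpha<\kappa$ if it is a $\B_\alpha$-name for a $K$-safe semi-proper poset, and use the trivial poset otherwise.
By Theorem \ref{main}, $\B_\kappa$ is a $K$-safe, semi-proper, $\kappa$-c.c.\ direct limit.

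\item Let $\dot\Q$ be a $\B_{<\kappa}$-name for a $K$-safe semi-proper poset.
Choose a supercompactness embedding $j:V\to\Ult$ with $j(\ell)(\kappa)=\dot\Q$ and $\Ult$ sufficiently closed.
Stage $\kappa$ of $j(\vec\B)$ is the completion of $\B_{<\kappa}$, and the next iterand is $\dot\Q$.
Lift $j$ using a generic $G^*$ which extends $G_\kappa*g$.

\item The filter generated by $j[g]$ lies in $\Ult[G^*]$ and meets the images of the given dense sets.
It interprets the image of each given name $\dot S$ as $\dot S^g$.
This set is stationary in $\Ult[G^*]$ by \ref{main}(b).
By elementarity, the axiom holds in $V[G_\kappa]$ for $K$-safe semi-proper posets.

\item Every $\sigma$-closed poset is $K$-safe, since a decreasing sequence of conditions can decide $\omega_1$ distinct elements of an uncountable homogeneous set.
By \cite{FMS}, the axiom for $\sigma$-closed posets implies that every poset preserving stationary subsets of $\omega_1$ is semi-proper.
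The theorem follows.
\end{pf}
\end{items}

\begin{thebibliography}{FMS88}
\bibitem[AM15]{AM} D. Asper\'o and M. A. Mota. Forcing consequences of PFA together with the continuum large. \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem[BJ95]{BJ} T. Bartoszy\'nski and H. Judah. \emph{Set Theory: On the Structure of the Real Line}. A K Peters, 1995.
\bibitem[CZ15]{CZ} D. Chodounsk\'y and J. Zapletal. Why Y-c.c. \emph{Ann. Pure Appl. Logic} 166 (2015).
\bibitem[FMS88]{FMS} M. Foreman, M. Magidor, and S. Shelah. Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I. \emph{Ann. of Math.} 127 (1988), 1--47.
\bibitem[FS20]{FS} G. Fuchs and C. B. Switzer. Iteration theorems for subversions of forcing classes. arXiv:2006.13376.
\bibitem[GM16]{GM} M. Gitik and M. Magidor. SPFA by finite conditions. \emph{Arch. Math. Logic} 55 (2016), 649--661.
\bibitem[GT24]{GT} O. Guzm\'an and S. Todor\v cevi\'c. The $P$-ideal dichotomy, Martin's axiom and entangled sets. \emph{Israel J. Math.} (2024), doi:10.1007/s11856-024-2651-8.
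\bibitem[Kan03]{Ka} A. Kanamori. \emph{The Higher Infinite}. Second edition, Springer, 2003.
\bibitem[KV23]{KV} O. Kasum and B. Veli\v ckovi\'c. Iterating semi-proper forcing using virtual models. arXiv:2303.12565.
\bibitem[Lie24]{Li} A. Lietz. An iteration theorem for $\omega_1$-preserving forcings. arXiv:2403.09018.
\bibitem[Mit06]{Mit} W. J. Mitchell. On the Hamkins approximation property. \emph{Ann. Pure Appl. Logic} 144 (2006).
\bibitem[Miy02]{Miy} T. Miyamoto. On iterating semiproper preorders. \emph{J. Symbolic Logic} 67 (2002), 1431--1468.
\bibitem[Nee14]{Ne} I. Neeman. Forcing with sequences of models of two types. \emph{Notre Dame J. Form. Log.} 55 (2014), 265--298.
\bibitem[Sch16]{Sch} R. Schindler. On $\ns$ being saturated. Notes, 2016.
\bibitem[She98]{Sh} S. Shelah. \emph{Proper and Improper Forcing}. Second edition, Springer, 1998.
\bibitem[ST71]{ST} R. M. Solovay and S. Tennenbaum. Iterated Cohen extensions and Souslin's problem. \emph{Ann. of Math.} 94 (1971), 201--245.
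\bibitem[Tod84]{To} S. Todor\v cevi\'c. A note on the proper forcing axiom. In \emph{Axiomatic Set Theory}, Contemp. Math. 31, 1984.
\bibitem[Vel14]{Ve} B. Veli\v ckovi\'c. Iteration of semiproper forcing revisited. arXiv:1410.5095.
\end{thebibliography}
\end{document}
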